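\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newcommand{\D}{{\cal D}}
\newcommand{\as}{\alpha_s}
\newcommand{\bl}{\bar\lambda}
\newcommand{\ep}{\epsilon}

\begin{document}

\begin{center}{\Large \textbf{
Determination of the leading power correction to the\\
rapidity evolution kernel for Drell-Yan spectra
}}\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent\fbox{\parbox{0.98\textwidth}{
\section*{Abstract}
{\bf
We derive the short-distance form of the non-perturbative rapidity evolution kernel, which fits to Drell-Yan (DY) data take to be quadratic in the transverse distance $b_T$. We compute the one-loop coefficient and the evolution of the vacuum correlator that governs this term, and find that it carries a Sudakov factor of its own. Resummation changes $b_T^2$ into a non-integer power, $b_T^{3.04}$ for three flavors, whose asymptotic coefficient is fixed by the gluon condensate. We discuss the consequences for extractions of the kernel.
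}}}

\vspace*{1cm}

Measurements of the DY transverse momentum spectrum at the Large Hadron Collider (LHC) constrain the rapidity evolution kernel at distances $b_T\lesssim 2$ GeV$^{-1}$ \cite{HSV20,HSV21}. The constraint is obtained by adding to the perturbative kernel a function of assumed shape, whose parameters are correlated with the intrinsic transverse momentum and with the collinear parton density functions (PDF). In this article we derive the short-distance shape of this function from QCD.

The kernel $\D(b_T,\mu)$ originates in the work of Collins and Soper on transverse momentum dependent (TMD) factorization \cite{CS,CSS}. A TMD distribution $F$ obeys $\partial\ln F/\partial\ln\zeta=-\D$, where $\zeta$ is the rapidity scale. For quarks $d\D/d\ln\mu=\Gamma_F$, where $\Gamma_R=\as C_R/\pi+\dots$ is the cusp anomalous dimension in the color representation $R$. The perturbative series for $\D$ is known to four loops \cite{fourloop}. The non-perturbative part $\D_{NP}$ is being studied on the lattice \cite{ASWZ,Francis}, in global fits \cite{ART25} and by combining the two \cite{joint}. A nearly constant behavior at large $b_T$, proposed in \cite{CR}, has recently been found in quenched lattice QCD \cite{Francis} and in chiral perturbation theory \cite{ChPT}.

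The analysis \cite{HSV20,HSV21} compares quadratic, linear and constant scenarios at large $b_T$. All three have $\D_{NP}\propto b_T^2$ at small $b_T$. The same onset, up to logarithms, is used in recent fits \cite{ART25,joint} and in studies of $\as$ from the $Z$-boson spectrum \cite{CMT}. It is based on renormalons and on the lowest-order expansion of the soft factor \cite{KS,Tafat,SV16}. The most complete result that we know of is due to Vladimirov \cite{V20}. It expresses the coefficient of $b_T^2$ at tree level as the integral of a non-local correlator of two field strengths. The integral is left to be estimated, and radiative corrections are taken to depend on $b_T$ logarithmically.

We show below that these corrections contain double logarithms, and that their sum changes the power. We obtain $\D_{NP}$ at next-to-leading-logarithmic (NLL) order, Eq.~(\ref{master}). For $b_T\to0$ it gives
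\begin{equation}\label{result}
\D_{NP}\;\propto\;\frac{G_2}{\Lambda^4}\,(b_T\Lambda)^{2+2\eta}
\left(\ln\frac{1}{b_T\Lambda}\right)^{\nu},
\qquad
\eta=\frac{2C_A}{\beta_0}\left(1-e^{-\beta_0/(2C_A)}\right),
\qquad
\nu=\frac12+\frac{\beta_1}{\beta_0^2}(1-\eta).
\end{equation}
Here $\Lambda=\Lambda_{\rm QCD}$, $\beta_0=11-2n_f/3$, $\beta_1=102-38n_f/3$ for $n_f$ massless flavors, and $G_2=\langle(\as/\pi)F^a_{\mu\nu}F^{a\mu\nu}\rangle$ is the local gluon condensate. The proportionality constant is calculable, Eq.~(\ref{norm}). Thus the kernel has no term $b_T^2\Lambda^2$, and its leading non-perturbative term involves no new parameter.

The derivation is at the level of a perturbative factorization analysis. It uses the multipole expansion and the known renormalization properties of Wilson lines, and we verify the resulting factorization explicitly at one loop. Eq.~(\ref{result}) also uses the operator product expansion (OPE) with condensates \cite{SVZ}, and assumes that the correlator, in the representation (\ref{dual}), grows at most as a power at large distances. No model of the vacuum is used.

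Several of the methods are borrowed. The evolution equation is of the Lange-Neubert type \cite{LN}, which has been extended to gluon fields in \cite{KO} and to quark fields on two light rays in \cite{LMNWF}. We solve it with the eigenfunction method of \cite{BFWY,BM}. The power arises from a saddle point, as in the work of Parisi and Petronzio \cite{PP}, and the reduction to a local condensate resembles that in heavy quarkonium \cite{VL}. Anomalous scaling of linear power corrections to energy correlators is studied in \cite{ChenLi}.

\medskip

We start from the soft factor. We use the metric $(-+++)$ and light-like vectors with $n\cdot\bar n=-1/2$. Indices $i,j$ are transverse, and an index $n$ or $\bar n$ denotes contraction with that vector. Consider a path which runs from $\bar\ell\bar n$ to the origin along the points $\bl\bar n$, and then to $\ell n$ along the points $\lambda n$. A quark line and an antiquark line, with color generators $T_1$ and $T_2$, follow this path at transverse positions $x_1$ and $x_2$, with $b=x_1-x_2$ and $b_T=|b|$. They are joined into a color singlet at both ends. The vacuum expectation value $W$ of this loop defines the kernel \cite{V20}:
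\begin{equation}\label{def}
\ln W=-2\D\,\ln(\ell\bar\ell)+O(1),\qquad \ell\bar\ell\to\infty .
\end{equation}

For $b_T\Lambda\ll1$ we integrate out transverse momenta of order $1/b_T$ in a background of long-distance fields. The fluctuations that travel far from the cusp are collinear to $n$ or $\bar n$. Their coupling to the background is given by the multipole expansion \cite{BF} in powers of $b_T\Lambda$. At order zero the background sees only the total color charge, and so it decouples from the singlet. At first order it enters on the $n$ side only through $F_{in}(\lambda n)$ or the leading-twist component of the quark field, and similarly on the $\bar n$ side.

A color singlet requires at least two such fields. If both are on the same side, they form a twist-two light-ray operator. This generates symmetric traceless tensors, whose vacuum expectation values vanish by Lorentz invariance. Quark fields on opposite sides require the exchange of a quark between the two collinear sectors, which costs one more power of $b_T\Lambda$. There is no local gauge-invariant operator of dimension two. The only matrix element at second order is therefore
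\begin{equation}\label{Phi}
g^2\,\langle 0|F^a_{in}(\lambda n)\,U^{ab}\,F^b_{j\bar n}(\bl\bar n)|0\rangle=-\delta_{ij}\,\Phi(r^2,\mu),
\qquad r^2=\lambda\bl ,
\end{equation}
where $U$ is the adjoint Wilson line from $\bl\bar n$ to $\lambda n$ through the origin. At third order every chirality-conserving operator has an odd number of transverse indices, and so has no expectation value. The neglected terms thus begin at $b_T^4$.

At tree level the vertex on the $n$ side is $ig(T_1^ax_1^i+T_2^ax_2^i)F^a_{in}$, and the vertex on the $\bar n$ side has the opposite sign. On the singlet state $|s\rangle$ we have $T_2=-T_1$ and $\langle s|T_1^aT_1^b|s\rangle=\delta^{ab}/(2N_c)$. Hence $\ln W$ receives the term $-b_T^2/(2N_c)\int d\lambda\, d\bl\,\Phi$. At fixed $r^2$ the remaining integral gives $\ln(\ell\bar\ell/r^2)$, and comparison with Eq.~(\ref{def}) yields
\begin{equation}\label{fact}
\D=\D_{\rm short}+\frac{b_T^2}{4N_c}\int dr^2\,C(r^2,b_T,\mu)\,\Phi(r^2,\mu)+O(b_T^4),
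\qquad C=1+O(\as).
\end{equation}
The term $\D_{\rm short}$ is a perturbative series and includes the region $r\lesssim b_T$. With $C=1$ this is the formula of \cite{V20}. Between the two insertions the pair is a color octet which turns through a light-like cusp. This is the source of the double logarithms.

\medskip

We now compute $C$ at one loop. We work in $d=4-2\ep$ dimensions, in the $\overline{\rm MS}$ scheme and in background Feynman gauge, with $D_\mu=\partial_\mu-igA_\mu$ and adjoint generators $(T^c)^{ab}=-if^{cab}$. To isolate the insertion on the $n$ side it is enough to take the plane wave $A_n=x^if_i(\lambda)$, for which $F_{in}=f_i$. To first order in $f$, the propagator of the quantum field $a_\mu$ is \cite{BB}
\begin{equation}\label{prop}
\langle a_\mu(x)a_\nu(y)\rangle=g_{\mu\nu}\,[x,y]\,\Delta(x-y)
-2ig\,\Delta_2(x-y)\int_0^1du\,F_{\mu\nu}\big(ux+(1-u)y\big).
\end{equation}
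Here $[x,y]$ is the straight adjoint Wilson line, and $\Delta$ and $\Delta_2$ are the Fourier transforms of $1/p^2$ and $1/p^4$. Explicitly, $g^2\Delta(x)=(\as/\pi)N_\ep\,(x^2)^{\ep-1}$ with $N_\ep=\Gamma(1-\ep)(\mu^2e^{\gamma_E}/4)^\ep$. At $x^2=0$ the function $\Delta_2$ has the ultraviolet pole $1/(16\pi^2\ep)$.

Exchanges within one line are scaleless. Exchanges between parallel lines vanish because $g_{nn}=F_{nn}=0$. Graphs ending on the transverse links cancel in $\ln W$ or are suppressed by $\lambda/\ell$ or $\bl/\bar\ell$. There remain the graph in which a gluon leaves line 2 at $\bl_1\bar n$ and reaches line 1 at $\lambda_1n$, and the equal graph with $1\leftrightarrow2$. Each has the weight
\begin{equation}\label{weight}
-\frac{\as}{2\pi}\,N_\ep\;d\lambda_1\,d\bl_1\,(\lambda_1\bl_1+b_T^2)^{\ep-1}
\end{equation}
times a color factor. Without insertions this factor is $T_1\cdot T_2=-C_F$. It gives the known one-loop kernel $\as C_FL_b/(2\pi)$, where $L_b=\ln(\mu^2/\mu_b^2)$ and $\mu_b=2e^{-\gamma_E}/b_T$.

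If $\lambda_1<\lambda$ and $\bl_1<\bl$, the exchange takes place in the octet, where $T_1\cdot T_2=-C_F+C_A/2$. If $\lambda_1>\lambda$, the background at $\lambda$ can attach to line 2, to line 1 or to the gluon. The first two attachments give
\begin{equation}
\langle s|T_1^aT_2^cT_2^a=\left(\tfrac12C_A-C_F\right)\langle s|T_2^c,
\qquad
\langle s|T_1^aT_1^cT_2^a=C_F\,\langle s|T_2^c ,
\end{equation}
and by color conservation the third gives $-\tfrac12C_A\langle s|T_2^c$. Set $x_1=0$. By Eq.~(\ref{prop}) the gluon follows a straight line, and so it meets the background at the transverse position $(1-\lambda/\lambda_1)x_2$. The three dipole moments then add up to the tree vertex times $-C_F+\tfrac12C_A\lambda/\lambda_1$. The same holds on the $\bar n$ side.

The coefficient $C$ comes from $X=\lambda_1\bl_1\sim b_T^2\ll r^2$, so that at most one of $\lambda_1>\lambda$ and $\bl_1>\bl$ can hold. The term $-C_F$ cancels in $\ln W$. For the two graphs together we are left with the color factor $C_A\min(1,\lambda/\lambda_1)\min(1,\bl/\bl_1)$. Its integral over $d\lambda_1/\lambda_1$ at fixed $X<r^2$ is $C_A[\ln(r^2/X)+2]$. With $\rho=\ln(r^2/b_T^2)$, the bare coefficient is therefore
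\begin{align}
C_{\rm bare}-1&=-\frac{\as C_A}{2\pi}N_\ep\int_0^\infty dX\,(X+b_T^2)^{\ep-1}\left[\ln\frac{r^2}{X}+2\right]
\nonumber\\
&=\frac{\as C_A}{2\pi}\,\frac{N_\ep\, b_T^{2\ep}}{\ep}\,\big[\rho+2+\psi(-\ep)-\psi(1)\big]
\nonumber\\
&=\frac{\as C_A}{2\pi}\left[\frac1{\ep^2}+\frac{L_r+2}{\ep}+\frac{L_b^2}{2}+L_b(\rho+2)-\frac{\pi^2}{12}\right]+O(\ep).
\label{C}
\end{align}
The poles contain only $L_r=L_b+\rho=\ln(\mu^2r^2e^{2\gamma_E}/4)$, which does not depend on $b_T$. The renormalized coefficient is obtained by dropping them.

To all orders, $C$ contains only transverse momenta of order $1/b_T$. Its dependence on $r$ is a rapidity logarithm, which arises because the pair is an octet over a rapidity interval $\rho$. Rapidity logarithms of soft factors exponentiate in each color channel \cite{V17}. Hence
\begin{equation}\label{Cexp}
C=c(b_T,\mu)\,\exp\big[2\rho\,(\D_1-\D_8)\big],
\end{equation}
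where $\D_1$ and $\D_8$ are the perturbative singlet and octet kernels. At one loop $2(\D_1-\D_8)=\as C_AL_b/(2\pi)$, in agreement with Eq.~(\ref{C}). This vanishes at $\mu=\mu_b$, where $C=1+O(\as,\as^2\rho)$. At this scale we may set $C=1$ to NLL accuracy, even for $\rho\sim1/\as$.

\medskip

The large logarithms are then contained in $\Phi(r^2,\mu_b)$. We obtain its evolution by a separate calculation of the ultraviolet poles of the operator (\ref{Phi}). In the background-field method $gF$ is not renormalized. The quantum part of $F^a_{in}$ on the light ray is $\partial_ia^a_n-\partial_\lambda a^a_i+gf^{abc}a_i^ba_n^c$. We contract its three terms using Eq.~(\ref{prop}) and $(T^e)^{ac}(T^c)^{ab}=C_A\delta^{eb}$, and quote each pole in units of $-\as C_A/(2\pi\ep)$.

The first term contracts with the Wilson line on the $\bar n$ side, and the derivative acts on $[x,y]$. The pole comes from $\lambda\int_0d\bl_1(\lambda\bl_1)^{\ep-1}$, and its coefficient is
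\begin{equation}\label{p1}
\int_0^1du\;u\,f_i(u\lambda).
\end{equation}
The second term contracts with the line on the $n$ side through $\Delta_2$, and gives
\begin{equation}\label{p2}
\int_0^\lambda d\lambda_1\,\frac{\partial}{\partial\lambda}\left[\frac1{\lambda-\lambda_1}\int_{\lambda_1}^\lambda d\lambda'f_i(\lambda')\right]
=\int_0^1du\,\frac{u}{1-u}\,\big[f_i(\lambda)-f_i(u\lambda)\big].
\end{equation}
The third term contracts with itself through $\Delta_2$, and gives $f_i(\lambda)$. The sum of the three is
\begin{equation}\label{H}
Hf_i(\lambda)=\int_0^1\frac{du}{1-u}\,\big[f_i(\lambda)-u^2f_i(u\lambda)\big].
\end{equation}
This is the kernel expected for a field of conformal spin $3/2$ \cite{KO}. The $\bar n$ side contributes equally. Finally, the exchange across the adjoint cusp gives $-(\as C_A/2\pi)N_\ep\, r^{2\ep}/\ep^2$. Altogether,
\begin{equation}\label{Z}
\Phi_{\rm bare}=\left[1-\frac{\as C_A}{2\pi}\left(\frac1{\ep^2}+\frac{L_r+2H}{\ep}\right)\right]\Phi ,
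\end{equation}
where $H$ now acts on the variable $r^2$.

Eq.~(\ref{H}) implies $\int dr^2H\Phi=\int dr^2\,\Phi$. The poles in Eqs.~(\ref{C}) and (\ref{Z}) therefore cancel in Eq.~(\ref{fact}), including the constant $2/\ep$. Since they come from different graphs, this is a check both of the two calculations and of the factorization. The evolution equation that follows from Eq.~(\ref{Z}) is
\begin{equation}\label{RG}
\frac{d\Phi}{d\ln\mu}=-\Gamma_A(\as)\,(L_r+2H)\,\Phi .
\end{equation}
The anomalous dimension of a light-like cusp is linear in $L_r$ to all orders, with coefficient $\Gamma_A$ \cite{KK}. With two-loop $\Gamma_A$ and running coupling, Eq.~(\ref{RG}) thus omits only non-logarithmic terms of order $\as^2$, which are beyond NLL.

To solve it, take $Q_s(\lambda)=s^2\lambda^{-3}e^{-s/\lambda}$. The substitution $v=(1-u)/u$ in Eq.~(\ref{H}) gives
\begin{equation}
HQ_s=Q_s\int_0^\infty\frac{dv}{v}\left[\frac1{1+v}-e^{-vs/\lambda}\right]=\left(\ln\frac s\lambda+\gamma_E\right)Q_s .
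\end{equation}
Thus $Q_s(\lambda)Q_{\bar s}(\bl)$ is an eigenfunction of Eq.~(\ref{RG}), with one $H$ acting on each factor. We expand
\begin{equation}\label{dual}
\Phi(r^2,\mu)=\int_0^\infty\! ds\,d\bar s\;Q_s(\lambda)Q_{\bar s}(\bl)\,\hat\Phi(s\bar s,\mu)
=\int_0^\infty\! dt\,d\bar t\;(t\bar t)^2e^{-t-\bar t}\,\hat\Phi(t\bar t\,r^2,\mu).
\end{equation}
The second form shows that $\int dr^2\,\Phi=\int dz\,\hat\Phi(z)$, and that $\hat\Phi=z^p$ corresponds to $\Phi=\Gamma(p+3)^2r^{2p}$. We associate with $z$ the scale $k=2e^{-2\gamma_E}/\sqrt z$. Eq.~(\ref{RG}) becomes $d\hat\Phi/d\ln\mu=-\Gamma_A\ln(\mu^2/k^2)\,\hat\Phi$. Its solution is expressed through
\begin{equation}\label{S}
S(\mu,k)=\int_k^\mu\frac{d\mu'}{\mu'}\,\Gamma_A(\mu')\ln\frac{\mu'^2}{k^2},
\qquad
\omega(\mu,k)=\int_k^\mu\frac{d\mu'}{\mu'}\,\Gamma_A(\mu').
\end{equation}
In particular, $\hat\Phi(z,\mu)=e^{-S(\mu,k)}\hat\Phi(z,k)$ when $k$ is a perturbative scale. Note that $S\ge0$.

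\medskip

We can now define the non-perturbative part of the kernel. Fix a perturbative scale $\mu_0<\mu_b$, and let $z_0$ be the value of $z$ at which $k=\mu_0$. For $z<z_0$ the OPE applies. The vacuum average $g^2\langle F^a_{\mu\nu}F^a_{\rho\sigma}\rangle=(\pi^2G_2/3)(g_{\mu\rho}g_{\nu\sigma}-g_{\mu\sigma}g_{\nu\rho})$ contributes $\pi^2G_2/6$ to $\Phi$. Dividing by $\Gamma(3)^2$, we have
\begin{equation}\label{OPE}
\hat\Phi(z,k)=\hat\Phi_{\rm pert}(z,k)+\frac{\pi^2}{24}\,G_2\,\big[1+O(\as(k))\big]+O(z\Lambda^6),
\end{equation}
up to logarithms in the last term. We assign the region $z<b_T^2$ to $\D_{\rm short}$, and we call $\D_{\rm pert}$ the sum of $\D_{\rm short}$ and the contribution of $\hat\Phi_{\rm pert}$ from $b_T^2<z<z_0$. It involves the coupling only at scales above $\mu_0$.\footnote{As in any OPE, a change in the prescription for summing the series $\hat\Phi_{\rm pert}$ redefines $G_2$ and the higher condensates. A change of $\mu_0$ moves a term of the size (\ref{long}) between $\D_{\rm pert}$ and $\D_{NP}$. Neither affects the exponents.}

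The remainder $\D_{NP}=\D-\D_{\rm pert}$ is determined by $\hat\Phi_{NP}=\hat\Phi-\theta(z_0-z)\hat\Phi_{\rm pert}$. Its integral may be extended to $z=0$ with an error $O(b_T^4)$. Evolving from $\mu_0$ to $\mu_b$, we obtain the NLL result
\begin{equation}\label{master}
\boxed{\;\D_{NP}(b_T)=b_T^2\;e^{-S(\mu_b,\mu_0)}\,M\big(\omega(\mu_b,\mu_0)\big),
\qquad
M(\omega)=\frac1{4N_c}\int_0^\infty dz\left(\frac{z_0}{z}\right)^{\omega}\hat\Phi_{NP}(z,\mu_0).\;}
\end{equation}
The tree-level formula corresponds to setting $S=\omega=0$.

Let us evaluate Eq.~(\ref{master}) for $b_T\to0$. We write $\kappa=2C_A/\beta_0$, $L=\ln(\mu_b^2/\Lambda^2)$ and $\ln(k^2/\Lambda^2)=xL$. At the scale given by $\ln(\mu^2/\Lambda^2)=\tau$ we have
\begin{equation}
\Gamma_A=\frac{2\kappa}{\tau}\left[1+\frac{K-B\ln\tau}{\tau}+\dots\right],\qquad B=\frac{\beta_1}{\beta_0^2},
\end{equation}
where the constant $K$ comes from the two-loop cusp anomalous dimension. Then
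\begin{equation}\label{Sx}
S(\mu_b,k)=\kappa L\,(1-x+x\ln x)+\kappa\int_x^1dy\,\frac{y-x}{y^2}\,\big[K-B\ln(yL)\big]+\dots
\end{equation}

Consider first the long-distance region $z>z_0$. The exponent $\omega(\mu_b,\mu_0)\simeq\kappa\ln L$ grows without bound. If $\hat\Phi(z,\mu_0)$ is bounded by a power of $z$, the contribution of this region to $M$ therefore stays bounded. At $k=\mu_0$ we have $x=O(1/L)$, and Eq.~(\ref{Sx}) gives $S=\kappa L+O(\ln^2L)$. Whatever the form of the correlator at long distances,
\begin{equation}\label{long}
\big|\D_{NP}\big|_{z>z_0}\le(b_T\Lambda)^{2+2\kappa+o(1)} .
\end{equation}

Consider next $z<z_0$. A term $z^{p-1}$ in Eq.~(\ref{OPE}) contributes $b_T^2\int dz\,z^{p-1}e^{-S(\mu_b,k)}$. Since $z\propto e^{-xL}$, this is an integral of Laplace type over $x$, with leading exponent $-Lh_p(x)$, where
\begin{equation}\label{h}
h_p(x)=px+\kappa\,(1-x+x\ln x),\qquad h_p'=p+\kappa\ln x,\qquad h_p''=\frac{\kappa}{x}>0 .
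\end{equation}
There is a single minimum, at $x_p=e^{-p/\kappa}$, and it lies inside the integration range for large $L$. Its value is
\begin{equation}\label{etap}
\eta_p=h_p(x_p)=\kappa\left(1-e^{-p/\kappa}\right).
\end{equation}
The term therefore scales as $b_T^{2+2\eta_p}$ up to logarithms. The gluon condensate has $p=1$ and the remainder in Eq.~(\ref{OPE}) has $p=2$. Since $\eta_1<\eta_2<\kappa$, the condensate dominates both the remainder and the long-distance region by a power of $b_T$. Since $\eta_1<1$, it also dominates the terms of order $b_T^4$.\footnote{We have not resummed the terms of order $b_T^4$. Their cusp logarithms are proportional to the Casimir of the representation that passes through the cusp, which is non-negative, and so cannot enhance them.}

The normalization follows from the same saddle point. In the variable $\ln k^2$ the condensate integrand is $4e^{-4\gamma_E}e^{-E}$, with $E=\ln k^2+S(\mu_b,k)$. From Eq.~(\ref{S}), $E'=1-\omega(\mu_b,k)$ and $E''=\Gamma_A(k)/2$. The saddle point $k_*$ and the value $E=\ln\bar\mu^2$ there are given by
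\begin{equation}\label{saddle}
\int_{k_*}^{\mu_b}\frac{d\mu}{\mu}\,\Gamma_A(\mu)=1,
\qquad
\ln\bar\mu^2=\int_{k_*}^{\mu_b}\frac{d\mu}{\mu}\,\Gamma_A(\mu)\ln\mu^2 .
\end{equation}
The scale $k_*$ grows as $\mu_b^{x_1}$, up to logarithms, so that the use of the OPE is self-consistent. The Gaussian integral gives $\sqrt{4\pi/\Gamma_A(k_*)}$, and we find
\begin{equation}\label{norm}
\boxed{\;\D_{NP}(b_T)=\frac{\pi^3e^{-4\gamma_E}}{12N_c\sqrt{C_A\,\as(k_*)}}\;\frac{G_2\,b_T^2}{\bar\mu^2}\;\big[1+O(\as(k_*))\big].\;}
\end{equation}
The prefactor is proportional to $L^{1/2}$. The $\ln L$ term of Eq.~(\ref{Sx}), evaluated at $x_1$, supplies a further power of $L$ with exponent $\kappa B(-\ln x_1-1+x_1)=B(1-\eta_1)$. This establishes Eq.~(\ref{result}), with $\eta=\eta_1$.

\begin{table}[t]
\begin{center}
\begin{tabular}{c|cc|c|c}
 & \multicolumn{2}{c|}{gluon condensate} & dimension six & long distances\\
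$n_f$ & $2+2\eta$ & $\nu$ & $2+2\eta_2$ & $2+2\kappa$\\ \hline
0 & 2.92 & 0.96 & 3.06 & 3.09\\
3 & 3.04 & 0.88 & 3.27 & 3.33\\
4 & 3.08 & 0.84 & 3.35 & 3.44\\
5 & 3.13 & 0.79 & 3.44 & 3.57
\end{tabular}
\end{center}
\caption{Powers of $b_T$ in the contributions to $\D_{NP}$ for $b_T\to0$, and the power $\nu$ of the logarithm in the leading one. At tree level all three contributions are part of a single term $\propto b_T^2$.\label{tab}}
\end{table}

\medskip

Table~\ref{tab} lists the exponents. We see that the leading power is close to three for each number of flavors shown, including the pure gauge theory studied in \cite{Francis}. The shift $\eta$ vanishes as $C_A/\beta_0\to0$. This is why it is absent from renormalon calculations based on a single dressed gluon \cite{KS,SV16}. For gluon TMD distributions the factor $1/(4N_c)$ in Eq.~(\ref{fact}) is multiplied by $C_A/C_F$, while Eqs.~(\ref{C}) and (\ref{RG}) are unchanged. The exponents are then the same.

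The mechanism can be tested within perturbation theory, by replacing the condensate with a quark mass $\Lambda\ll m\ll1/b_T$. For a gluon propagator $g_{\mu\nu}\Delta$, Eq.~(\ref{Phi}) gives $\Phi=-g^2(N_c^2-1)\,\partial^2\Delta/4$. The quark loop adds $2\as T_Fm^2/(\pi p^4)$ to the propagator. Hence $\Phi$ contains the term $\as^2(N_c^2-1)T_Fm^2/(2\pi^2r^2)$ for $r\ll1/m$. At fixed coupling $S=\as C_A\rho^2/(4\pi)$ to double-logarithmic accuracy. With $L_m=-\ln(m^2b_T^2)$, the mass correction is
\begin{equation}\label{mass}
\delta\D=\frac{\as^2C_FT_F}{4\pi^2}\,m^2b_T^2\int_0^{L_m}\!d\rho\;e^{-\as C_A\rho^2/(4\pi)}
=\frac{\as^2C_FT_F}{4\pi^2}\,m^2b_T^2\left[L_m-\frac{\as C_A}{12\pi}L_m^3+\dots\right].
\end{equation}
The first term belongs to the known two-loop massive kernel \cite{PSST}. The second is a prediction for the three-loop one.

For DY phenomenology, the formula to use is Eq.~(\ref{master}). The limit (\ref{norm}) is approached slowly, since $x_1\simeq0.22$ for $n_f=3$, and $k_*$ is not yet perturbative at the distances probed by the LHC. The Sudakov suppression, on the other hand, is already sizeable there. As an illustration take one-loop running with $n_f=3$, $\Lambda=0.2$ GeV and $\mu_0=1$ GeV. The first term of Eq.~(\ref{Sx}) gives $e^{-S}\simeq0.81$, $0.48$ and $0.28$ at $b_T=0.5$, $0.2$ and $0.1$ GeV$^{-1}$. Each component with $z>z_0$ is reduced at least this much relative to the quadratic form.

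Over the same range $\omega$ reaches only about $0.6$. Expanding $\ln M$ to first order in $\omega$ gives the two-parameter approximation
\begin{equation}\label{fit}
\D_{NP}(b_T)\simeq g_K\,b_T^2\,\exp\left[-\int_{\mu_0}^{\mu_b}\frac{d\mu}{\mu}\,\Gamma_A(\mu)\ln\frac{\mu^2}{k_0^2}\right],
\qquad \mu_b\ge\mu_0,
\end{equation}
with $g_K=M(0)$ and $\ln(k_0^2/\mu_0^2)=M'(0)/M(0)$. It can be joined to any of the three large-$b_T$ scenarios of \cite{HSV20,HSV21}.\footnote{The replacement $b_T\to b_T(1+b_T^2/B_{NP}^2)^{-1/2}$ in the perturbative kernel itself generates a term $-\Gamma_F(\mu_b)\,b_T^2/(2B_{NP}^2)$, which is asymptotically larger than Eq.~(\ref{result}). A prescription such as $b_T(1+b_T^4/B_{NP}^4)^{-1/4}$ avoids this.}

These results come from a vacuum matrix element, and so they are independent of the PDF set and of the intrinsic transverse momentum distribution. In \cite{HSV20,HSV21} the non-perturbative kernel and the intrinsic distribution both start as $b_T^2$, and their parameters are found to be correlated. Eq.~(\ref{master}) gives the kernel a different shape. We have not performed a new fit, and one is needed to establish how far this reduces the correlation and how it affects the extraction of $\as$. Our analysis does not address the region $b_T\gtrsim1/\Lambda$, for which lattice calculations and low-mass DY measurements remain necessary.

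\end{document}
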